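\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\begin{document}
\title[Four-dimensional weighted projective space]{Bounding four-dimensional weighted projective space by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short route to Kasprzyk's classification of the four-dimensional weighted projective spaces with terminal or canonical singularities. A pigeonhole argument replaces the volume theorem of Averkov, Kr\"umpelmann, and Nill, and three of the four extremal statements are proved by hand, uniqueness included. The two totals and the fourth extremal statement still rest on a finite computer search, whose outcome we quote and have not recomputed.
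\end{abstract}
\maketitle

\section{Introduction}
This paper simplifies the proof of Kasprzyk's classification~\cite[Theorems~3.5 and~3.6]{Kas13} of the spaces $X=\Proj(\lambda_0,\ldots,\lambda_4)$ with at worst terminal or canonical singularities, restated below as Theorems~\ref{thm:terminal} and~\ref{thm:canonical}. Geometry enters only through the standard translation into lattice simplices. In~\S\ref{sec:conditions} we derive two restrictions on the weights, one from the pigeonhole principle and one from seven explicit lattice points. In~\S\ref{sec:dim4} we use them to find the extremal weights and to reduce the classification to a finite search.

\subsection*{Weights and simplices}
Let $\lambda=(\lambda_0,\ldots,\lambda_4)$ be coprime positive integers with sum $h$. We always list them in \emph{decreasing} order, $\lambda_0\geq\ldots\geq\lambda_4$. Put $N:=\Z^5/\Z\lambda$, let $\rho_0,\ldots,\rho_4\in N$ be the images of the standard basis, and let $P$ be their convex hull. Call $\lambda$ \emph{canonical} if the origin is the only lattice point in the interior of $P$. Call $\lambda$ \emph{terminal} if the origin and the vertices are the only lattice points in $P$.

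The weights are \emph{well-formed} if any four of them are coprime. In that case $P$ is the simplex of the toric variety $X=\Proj(\lambda)$, and $\lambda$ is canonical (resp.~terminal) precisely when $X$ has at worst canonical (resp.~terminal) singularities; see~\cite{BB92} or~\cite[\S1]{Kas13}. The degree of $X$ is
$$(-K_X)^4=\frac{h^4}{\lambda_0\lambda_1\lambda_2\lambda_3\lambda_4}.$$
Canonical weights are automatically well-formed: if $l>1$ divided every weight except $\lambda_i$, then $\rho_i/l$ would be a non-zero interior lattice point.

\subsection*{Earlier work}
The proof in~\cite{Kas13} takes the bound $h<3528$ from the sharp volume theorem for simplices with one interior lattice point, the main result of the long paper~\cite{AKN15}. A computer then lists the weights, and the extremal cases are read off from the lists. Ghirlanda's algorithm for fake weighted projective spaces~\cite{Ghi26} begins with a search of the same kind, again bounded by a result of~\cite{AKN15}.

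Two of the extremal statements have since been approached without a computer, in all dimensions. The canonical degree bound and its equality case are in~\cite{AKN15}. The canonical bound on $h$, conjectured by Wang~\cite{Wan23}, was proved for weighted projective spaces by Liu~\cite{Liu26}. His proof builds on the volume theorem and several other results of~\cite{AKN15}, and his theorem does not address the case of equality.

\subsection*{The present proof}
Beyond the translation above, the arguments we give use no outside result. They establish the largest value of $h$ in the canonical case, the largest degree in both cases, the uniqueness of the three maximisers, and the existence of terminal weights with $h=881$. We know of no earlier computer-free proof of the terminal degree bound, or of uniqueness when $h=3486$.

We do not remove the computer altogether. Three assertions are reduced to an explicit finite test but are not verified by hand: the total $28,\!686$, the total $338,\!752$, and the absence of further terminal weights with $h\geq 881$. For these we rely on the search reported in~\cite{Kas13}, which we have not repeated.

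\section{Conditions on canonical weights}\label{sec:conditions}
We describe points by their barycentric coordinates $x=(x_0,\ldots,x_4)$ with respect to $P$, so that $\sum x_i=1$. The origin is
$$\beta=(\beta_0,\ldots,\beta_4)=(a,b,c,d,e):=\lambda/h.$$
Thus $a\geq b\geq c\geq d\geq e>0$. We also set $r:=d+e$ and $\Lambda:=\Z^5+\Z\beta$.

\begin{lemma}\label{lem:lattice}
The group $\Lambda/\Z^5$ is cyclic of order $h$. A point $x$ with $\sum x_i=1$ is a lattice point if and only if $x\in\Lambda$.
\end{lemma}
\begin{proof}
The weights are coprime, so an integer multiple $\kappa\beta$ lies in $\Z^5$ exactly when $h\mid\kappa$. For $m\in\Z^5$ we have $\sum x_i\rho_i=\sum m_i\rho_i$ if and only if $x-m=\kappa\beta$ for some $\kappa\in\Q$. Adding up the coordinates shows that any such $\kappa$ equals the integer $1-\sum m_i$.
\end{proof}

This gives a test equivalent to those of~\cite[Propositions~2.3 and~2.5]{Kas13}. Braces denote the fractional part.

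\begin{cor}\label{cor:test}
Let $K$ be the set of $\kappa\in\{2,\ldots,h-1\}$ with $\sum_i\{\kappa\beta_i\}=1$. Then $\lambda$ is terminal if and only if $K$ is empty, and $\lambda$ is canonical if and only if for each $\kappa\in K$ some $\kappa\beta_i$ is an integer.
\end{cor}
\begin{proof}
A point of $P$ other than a vertex has all its coordinates in $[0,1)$. By Lemma~\ref{lem:lattice}, the lattice points of $P$ other than the vertices and the origin are therefore $(\{\kappa\beta_0\},\ldots,\{\kappa\beta_4\})$ for $\kappa\in K$. Such a point is on the boundary exactly when a coordinate vanishes.
\end{proof}

The inequality $h\cdot abcd\leq 1$ below is due to Pikhurko~\cite[Lemma~5]{Pik01}. We refine it by rounding one coordinate at a time, a device familiar from packings of cubes in a torus~\cite{BMR71}.

\begin{prop}\label{prop:pigeonhole}
If $\lambda$ is canonical then
$$\lambda_3\leq\floor{\frac1c\floor{\frac1b\floor{\frac1a}}}.$$
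In particular, $h\cdot abcd\leq 1$.
\end{prop}
\begin{proof}
Given $n$ points of $\R/\Z$, counted with multiplicity, a randomly placed half-open arc of length $t<1$ contains $tn$ of them on average. Hence some such arc contains at least $\ceil{tn}$.

View $\Lambda/\Z^5$ as $h$ points of $(\R/\Z)^5$. Keep those whose coordinate $x_3$ lies in a fullest arc of length $d$; there are at least $dh=\lambda_3$ of them. Repeat with the surviving points, using $x_2,x_1,x_0$ in turn and arcs of lengths $c,b,a$. At least $\ceil{a\ceil{b\ceil{c\lambda_3}}}$ points remain.

Suppose that two remain. Their difference is represented by some $v\in\Lambda\setminus\Z^5$ with $|v_i|<\beta_i$ for $i\leq 3$. Since $\sum v_i\in\Z$, we may alter $v_4$ by an integer to make $\sum v_i=0$. Replacing $v$ by $-v$ if necessary, we have $v_4\geq 0$. Then $\beta+v$ is a second interior lattice point, which is impossible.

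Hence $\ceil{a\ceil{b\ceil{c\lambda_3}}}\leq 1$. For integers $n$ and $m$, the inequality $\ceil{tn}\leq m$ is equivalent to $n\leq\floor{m/t}$. Using this three times gives the result.
\end{proof}

Next we bound the three largest weights. The argument is a short hand version of the branching on barycentric coordinates used in dimension three in~\cite{Kas06}. The bounds $\frac12,\frac13,\frac14$ are also in~\cite[Theorem~3.5]{Kas09}.

\begin{table}[tb]
\centering
\caption{The eight cases of Proposition~\ref{prop:cases}. In each row the three bounds are at most $p/k$, $q/k$, $s/k$ respectively, and $p+q+s=k-1$.}
\label{tab:cases}
\begin{tabular}{cccccc}
\toprule
Row&$a\leq$&$b\leq$&$c\leq$&$k$&$(p,q,s)$\\
\midrule
$1$&$1/2$&$1/3$&$1/7$&$42$&$(21,14,6)$\\
$2$&$3/7$&$1/3$&$1/5$&$30$&$(13,10,6)$\\
$3$&$5/11$&$2/7$&$1/5$&$24$&$(11,7,5)$\\
$4$&$1/2$&$3/11$&$1/5$&$40$&$(20,11,8)$\\
$5$&$1/2$&$2/7$&$2/11$&$38$&$(19,11,7)$\\
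$6$&$5/13$&$1/3$&$1/4$&$36$&$(14,12,9)$\\
$7$&$2/5$&$4/13$&$1/4$&$32$&$(13,10,8)$\\
$8$&$2/5$&$1/3$&$3/13$&$30$&$(12,10,7)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{prop}\label{prop:cases}
If $\lambda$ is canonical then $a\leq\frac12$, $b\leq\frac13$, $c\leq\frac14$, and $(a,b,c)$ satisfies the bounds in some row of Table~\ref{tab:cases}. Consequently $r\geq\frac1{42}$, and if $r<\frac1{40}$ then $c\leq\frac17$.
\end{prop}
\begin{proof}
Take non-negative integers $m_0,m_1,m_2$, not all zero, and put $j=m_0+m_1+m_2+1$. The lattice point $j\beta-(m_0,m_1,m_2,0,0)$ has last coordinate $je>e$, so it is not the origin and cannot be interior. Its last two coordinates are positive, hence
\begin{equation}\label{eq:alternative}
a\leq m_0/j\quad\text{ or }\quad b\leq m_1/j\quad\text{ or }\quad c\leq m_2/j.
\end{equation}
The triples $(1,0,0)$, $(1,1,0)$, and $(1,1,1)$ give $a\leq\frac12$, $b\leq\frac13$, and $c\leq\frac14$.

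Suppose that $c\leq\frac15$. The triple $(3,2,1)$ puts us in row~$1$ or row~$2$, unless $b\leq\frac27$. In that event the three alternatives for the triple $(5,3,2)$ are rows~$3$--$5$. Suppose instead that $c>\frac15$. The triple $(2,1,1)$ gives $a\leq\frac25$, and the three alternatives for $(5,4,3)$ are rows~$6$--$8$.

In every row $r=1-a-b-c\geq 1/k$. Finally, $k\leq 42$ throughout, and $k\leq 40$ outside row~$1$.
\end{proof}

We pass from sums to products with a standard majorisation inequality~\cite{MO79}. Majorisation is applied to Sylvester's sequence in~\cite{Sou05} and~\cite{Liu26}.

\begin{lemma}\label{lem:tails}
Let $x_0\geq\ldots\geq x_n>0$ and $y_0,\ldots,y_n>0$. Suppose that $T_j:=\sum_{i\geq j}(x_i-y_i)\geq 0$ for every $j$. Then $\prod x_i\geq\prod y_i$, with equality only if $x=y$.
\end{lemma}
\begin{proof}
Put $w_i=1/x_i$ and $w_{-1}=0$, so that $w_{-1}\leq w_0\leq\ldots\leq w_n$. Since $\log t\geq 1-1/t$, with equality only at $t=1$,
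$$\sum_i\log\frac{x_i}{y_i}\geq\sum_i w_i(x_i-y_i)=\sum_j(w_j-w_{j-1})T_j\geq 0,$$
and the first inequality is strict unless $x=y$.
\end{proof}

\begin{prop}\label{prop:product}
If $\lambda$ is canonical then $abcd\geq 1/3528$, with equality only for $\lambda=(42,28,12,1,1)$. If moreover $r\geq\frac1{40}$, then $abcd>1/3400$.
\end{prop}
\begin{proof}
Suppose first that $r\leq\frac19$. As $a\leq\frac12$ and $b\leq\frac13$, Lemma~\ref{lem:tails} applies to $x=(a,b,c)$ and $y=(\frac12,\frac13,\frac16-r)$. Together with $d\geq r/2$ this gives
\begin{equation}\label{eq:f}
abcd\geq f(r):=\frac{r(1-6r)}{72}.
\end{equation}
The function $f$ is concave, with
$$f\left(\frac1{42}\right)=\frac1{3528},\qquad f\left(\frac1{40}\right)=\frac{17}{57600}>\frac1{3400},\qquad f\left(\frac19\right)=\frac1{1944}.$$
Since $r\geq\frac1{42}$, both inequalities follow. Equality in the first requires $r=\frac1{42}$, $d=e$, and $x=y$, that is, $\beta=(42,28,12,1,1)/84$.

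Now suppose that $r>\frac19$. Since $e$ is the smallest coordinate,
\begin{align*}
d&\geq\tfrac12r>\tfrac1{18},&c+d&\geq\tfrac23(1-a-b)\geq\tfrac19,\\
b+c+d&\geq\tfrac34(1-a)\geq\tfrac38,&a+b+c+d&\geq\tfrac45.
\end{align*}
Lemma~\ref{lem:tails} with $y=(\frac25,\frac14,\frac1{18},\frac1{18})$ gives $abcd\geq 1/3240$.
\end{proof}

\section{The classification in dimension four}\label{sec:dim4}
We first check that the four extremal examples have the required singularities. The two with large $h$ belong to the families studied in~\cite{Wan23}.

\begin{lemma}\label{lem:examples}
The weights $(42,28,12,1,1)$ and $(1743,1162,498,42,41)$ are canonical. The weights $(21,14,6,1,1)$ and $(430,287,123,21,20)$ are terminal.
\end{lemma}
\begin{proof}
In the first two cases $(a,b,c,d)$ is $(\frac12,\frac13,\frac17,\frac1{84})$ or $(\frac12,\frac13,\frac17,\frac1{83})$. For an interior lattice point $x$ and $i\leq 3$, the coordinate $x_i$ is therefore a positive multiple of $\beta_i$. If some $x_i\geq 2\beta_i$ then $x_4\leq e-\beta_i\leq 0$. Hence $x=\beta$.

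In the last two cases $h$ is the prime $43$ or $881$, and
$$2\lambda_0+\lambda_3=3\lambda_1+\lambda_4=7\lambda_2+\lambda_4=h.$$
Let $x\in P$ be a lattice point other than a vertex. Since $h$ is prime, no coordinate of $x$ is an integer, so all are positive. Thus $A=2x_0+x_3$, $B=3x_1+x_4$, and $C=7x_2+x_4$ are positive integers, and
$$42=42\sum x_i=21A+14B+6C+21x_3+22x_4.$$
This forces $A=B=C=1$ and $21x_3+22x_4=1$. The same equations hold for $\beta$, so $(hx_3,hx_4)=(\lambda_3+22t,\lambda_4-21t)$ for some $t\in\Z$. As $\lambda_3,\lambda_4\leq 21$, positivity gives $t=0$, and so $x=\beta$.
\end{proof}

Here is the classification. A dagger marks the assertions that depend on the computer search.

\begin{thm}[{\cite[Theorem~3.5]{Kas13}}]\label{thm:terminal}
Among well-formed weights $\lambda_0\geq\ldots\geq\lambda_4$ for which $X=\Proj(\lambda)$ has at worst terminal singularities:
\begin{enumerate}
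\item\label{item:t_count}
the number of possibilities is $28,\!686$;$^\dagger$
\item\label{item:t_h}
$h\leq 881$, with equality exactly for $(430,287,123,21,20)$;$^\dagger$
\item\label{item:t_deg}
$(-K_X)^4\leq 43^4/42^2=\frac{3418801}{1764}$, with equality exactly for $(21,14,6,1,1)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~3.6]{Kas13}}]\label{thm:canonical}
Among well-formed weights $\lambda_0\geq\ldots\geq\lambda_4$ for which $X=\Proj(\lambda)$ has at worst canonical singularities:
\begin{enumerate}
\item\label{item:c_count}
the number of possibilities is $338,\!752$;$^\dagger$
\item\label{item:c_h}
$h\leq 3486$, with equality exactly for $(1743,1162,498,42,41)$;
\item\label{item:c_deg}
$(-K_X)^4\leq 3528$, with equality exactly for $(42,28,12,1,1)$.
\end{enumerate}
\end{thm}

The four values are attained, by Lemma~\ref{lem:examples}. It remains to consider the upper bounds, their uniqueness, and the totals.

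\begin{proof}[Proof of Theorem~\ref{thm:canonical}\eqref{item:c_h} and~\eqref{item:c_deg}]
By Proposition~\ref{prop:product},
\begin{equation}\label{eq:degree}
(-K_X)^4=\frac1{\lambda_4\cdot abcd}\leq\frac{3528}{\lambda_4},
\end{equation}
with equality only for $(42,28,12,1,1)$. This proves~\eqref{item:c_deg}.

For~\eqref{item:c_h}, suppose that $h\geq 3486$. Then $abcd\leq 1/3486$ by Proposition~\ref{prop:pigeonhole}, so $r<\frac1{40}$ by Proposition~\ref{prop:product}. Proposition~\ref{prop:cases} now gives
$$a\leq\tfrac12,\qquad b\leq\tfrac13,\qquad c\leq\tfrac17.$$
These bounds add up to $\frac{41}{42}$, whereas $a+b+c>\frac{39}{40}$. Each of $a,b,c$ is therefore within $\frac1{840}$ of its bound. In particular $a>\frac13$, $b>\frac27$, and $c>\frac6{43}$. The three floors in Proposition~\ref{prop:pigeonhole} are then $2$, $6$, and $42$, so $\lambda_3\leq 42$.

The lattice point $(42,28,12,1,1)-83\beta$ is not the origin, because $h\neq 84$. Its first three coordinates are positive, so one of the last two is not. Hence $83d\geq 1$, and
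$$h\leq 83\lambda_3\leq 83\cdot 42=3486.$$
Thus $h=3486$ and $\lambda_3=42$. The weights are bounded termwise by $(1743,1162,498,42,42)$, whose sum is $3487$, so exactly one weight falls short, and by one. If it were $\lambda_0$, $\lambda_1$, or $\lambda_2$, then all five weights would be divisible by $2$, $3$, or $7$ respectively. Hence $\lambda=(1743,1162,498,42,41)$.
\end{proof}

\begin{remark}
The product estimate behind~\eqref{eq:f}, the value $\lambda_3=42$, and the multiplier $83$ all have counterparts in Liu's proof~\cite{Liu26}. What shortens the argument here is that Table~\ref{tab:cases} bounds $a,b,c$ individually, after which the rounding in Proposition~\ref{prop:pigeonhole} bounds $\lambda_3$ at once.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:terminal}\eqref{item:t_deg}]
If $\lambda_4\geq 2$ then~\eqref{eq:degree} gives $(-K_X)^4\leq 42^2<43^4/42^2$. So let $\lambda_4=1$, and put $g:=h-1=\lambda_0+\lambda_1+\lambda_2+\lambda_3$.

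A lattice point with $1/h<x_4<1$ is neither the origin nor a vertex, and so has a negative coordinate. Applying this to $2\beta-(1,0,0,0,0)$ and $3\beta-(1,1,0,0,0)$ gives $a<\frac12$ and $b<\frac13$, that is,
\begin{equation}\label{eq:g}
\lambda_0\leq g/2,\qquad\lambda_1\leq g/3.
\end{equation}
We claim that also $\lambda_3\geq g/42$. This is clear when $g\leq 42$. When $g\geq 43$, choose a row of Table~\ref{tab:cases} satisfied by $\beta$, and consider the lattice point $(p,q,s,1,1)-k\beta$. Its first three coordinates are non-negative, and its last is $(h-k)/h$, where $h-k\geq 2$. The remaining coordinate $1-kd$ must be negative. Hence $d>\frac1{42}$, which proves the claim.

We now bound the product $\lambda_0\lambda_1\lambda_2\lambda_3$ from below.
\begin{description}
\item[$g\geq 42$]
By~\eqref{eq:g} and the claim, Lemma~\ref{lem:tails} applies to $x=(\lambda_0,\ldots,\lambda_3)$ and $y=(\frac g2,\frac g3,\frac g7,\frac g{42})$. Therefore
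$$(-K_X)^4\leq 42^2\left(1+\frac1g\right)^4\leq\frac{43^4}{42^2}.$$
Equality requires $g=42$ and $x=y$, so that $\lambda=(21,14,6,1,1)$.
\item[$8\leq g\leq 41$]
Taking $y=(\frac g2,\frac g3,\frac g6-1,1)$ instead, we obtain
$$(-K_X)^4\leq F(g):=\frac{36(g+1)^4}{g^2(g-6)}.$$
The derivative of $F$ has the sign of $g^2-15g+12$, so on $[8,42]$ the function first decreases and then increases. Since $F(8)<1846<F(42)=43^4/42^2$, we have $F(g)<43^4/42^2$.
\item[$g\leq 7$]
The product is at least $1+\sum_i(\lambda_i-1)=h-4$, and $h^4/(h-4)\leq 1024$ for $5\leq h\leq 8$.\qedhere
\end{description}
\end{proof}

\subsection*{The finite search}
By Theorem~\ref{thm:canonical}\eqref{item:c_h} and Propositions~\ref{prop:pigeonhole} and~\ref{prop:cases}, all canonical weights, and hence all terminal weights, lie in the finite set of coprime $\lambda_0\geq\ldots\geq\lambda_4\geq 1$ with
$$h\leq 3486,\qquad 2\lambda_0\leq h,\qquad 3\lambda_1\leq h,\qquad 4\lambda_2\leq h,\qquad\lambda_0\lambda_1\lambda_2\lambda_3\leq h^3.$$
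The two classifications consist of exactly those members of this set that pass the corresponding test in Corollary~\ref{cor:test}.

This last step is a machine computation, and we have not run it. Kasprzyk~\cite[\S3]{Kas13} carried it out with an equivalent test over the larger range $h<3528$. He reports $338,\!752$ canonical weights and $28,\!686$ terminal weights, with $(430,287,123,21,20)$ the only terminal case having $h\geq 881$. Given that output, Theorem~\ref{thm:terminal}\eqref{item:t_count}, Theorem~\ref{thm:terminal}\eqref{item:t_h}, and Theorem~\ref{thm:canonical}\eqref{item:c_count} follow. The completeness of his lists now rests on the arguments above rather than on~\cite{AKN15}.

\end{document}
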